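\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,xcolor}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\greybox}[1]{\begin{center}\fcolorbox{black}{black!10}{%
  \begin{minipage}{0.82\textwidth}#1\end{minipage}}\end{center}}
\newcommand{\finl}{~$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\Xt}{\widetilde{\mathcal{X}}}
\newcommand{\Zt}{\widetilde{\mathcal{Z}}}
\newcommand{\eu}{\mathrm{eu}}
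\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Fixed points in Calogero-Moser spaces by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Maksimau showed that the irreducible components of the fixed
locus of a root of unity in a smooth Calogero-Moser space are again
Calogero-Moser spaces. We give a short uniform proof, which needs no
classification, no quiver varieties and no computer.
\end{abstract}

\maketitle

Let $W$ be a finite reflection group on a complex vector space $V$, and let $c$
be a conjugation invariant function on its reflections. The center of the
rational Cherednik algebra at $t=0$, introduced by Etingof and
Ginzburg~\cite{EG}, is the coordinate ring of the \emph{Calogero-Moser space}
$\ZC_c(V,W)$. This is an affine variety with a $\C^\times$-action.

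Suppose that a subgroup of $W$ stabilizes a subspace $V'$ of $V$, and that its
image $W'$ in $\GL(V')$ is generated by reflections. Then $(V',W')$ is called a
\emph{reflection subquotient} of $(V,W)$. Conjecture FIX of Bonnaf\'e and
Rouquier~\cite{BR} is considered in~\cite{BM} in the following form.

\begin{quotation}
\noindent{\bf Conjecture F.} {\it Suppose that $\sigma\in\GL(V)$ has finite
order, normalizes $W$ and preserves $c$. Then each irreducible component of the
reduced fixed locus $\ZC_c(V,W)^\sigma$ is $\C^\times$-equivariantly isomorphic
to $\ZC_{c'}(V',W')$, for some reflection subquotient $(V',W')$ and some $c'$.}
\end{quotation}

The main theorem of Bonnaf\'e and Maksimau~\cite{BM} settles the case where
$\ZC_c(V,W)$ is smooth and $\sigma$ is a root of unity. Their proof, the only one
we know of, starts from the classification of smooth Calogero-Moser spaces. It
treats $G(l,1,n)$ with quiver varieties, reflection functors and cores of
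partitions, and $G_4$ with a presentation found by computer. The proof given here
makes no use of the shape of $\sigma$, so it yields a little more.

\medskip

\noindent{\bf Theorem.} {\it If $\ZC_c(V,W)$ is smooth, then Conjecture~F is true
for every $\sigma$, and in particular for roots of unity.}

\medskip

The argument has three steps. Dunkl operators show that a component $\XC$ is
birational to $(V'\times V'^*)/W'$. If $\dim V'=1$, then comparing this
description with the one obtained by exchanging $V$ and $V^*$ produces a
polynomial $f$ of degree $|W'|$, which determines $\XC$. In general each
hyperplane of $V'$ gives such a polynomial, and the roots of these polynomials
are the new parameter. The two varieties to be compared then agree in codimension
one, so they agree. About Cherednik algebras we quote only three basic facts
from~\cite{EG}: the PBW theorem, the normality of the center and the Dunkl
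embedding.

\medskip

\noindent{\it Commentary.} Several ingredients have earlier versions.
\begin{itemize}
\item Lemma~\ref{lem:local} is a Zariski-local variant of the isomorphism of
Bezrukavnikov and Etingof~\cite{BE}, which Bellamy~\cite{Bel} applied at $t=0$.
Bonnaf\'e~\cite[Theorem~A]{Bon} used this circle of ideas to parametrize the
symplectic leaves of $\ZC_c(V,W)^\sigma$ and find their dimensions.
Proposition~\ref{prop:coord} is close to his result.
\item Recognizing a normal variety from its behavior in codimension one over a
base is a standard method for Coulomb branches; see~\cite[Theorem~5.26]{BFN}
and~\cite{Web}.
\item Bonnaf\'e~\cite[Conjecture~B]{Bon} expects all normalized leaf closures in
$\ZC_c(V,W)^\sigma$ to be Calogero-Moser spaces. For the leaves of the spaces of
type $G(l,1,n)$, see~\cite{Mak,BMS}, which use quiver varieties.
Theorem~\ref{theo:main}(a) is a statement of this kind for irreducible
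components, but we do not discuss Poisson structures.
\end{itemize}
The paper~\cite{BM} also complements its main theorem with combinatorial formulas
in type $G(l,1,n)$. We do not reprove these; see however
Remark~\ref{rem:roots}.

\section{Notation and main result}

Varieties are complex and reduced, and $\otimes$ means $\otimes_\C$.

\greybox{{\bf Set-up.} {\it Let $V$ be a finite dimensional complex vector space
and $W\subset\GL(V)$ a finite group, not necessarily generated by its set of
reflections $\Refl(W)$. Let $c:\Refl(W)\to\C$ be invariant under conjugation. Let
$\sigma\in\GL(V)$ be of finite order, normalize $W$ and preserve $c$. Choose a
Hermitian inner product on $V$ invariant under the finite group
$\langle W,\sigma\rangle$.}}

For a subspace $F\subset V$, we write $W_F$ for its pointwise stabilizer and
$F^\perp$ for its orthogonal complement. We identify $F^*$ with the space of
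linear forms vanishing on $F^\perp$, and we put $T^*F=F\times F^*$. Thus
$\C[T^*F]$ is the subalgebra of $\C[T^*V]$ generated by $F^*$ and $F$. For each
hyperplane $H$ of $V$, we choose $\alpha_H\in V^*$ with kernel $H$.

\subsection{The Cherednik algebra and its center}
The algebra $\Hb_c$ is the quotient of $\mathrm{T}(V\oplus V^*)\rtimes W$ by the
relations
\[
[x,x']=[y,y']=0,\qquad [y,x]=\sum_{s\in\Refl(W)}c_s\,\langle s(y)-y,x\rangle\,s
\qquad(x,x'\in V^*,\ y,y'\in V).
\]
Its center is $\Zb_c$, and $\ZC_c=\ZC_c(V,W)=\Spec\Zb_c$. The
$\C^\times$-action comes from the grading in which $V^*$, $W$ and $V$ have degrees
$1$, $0$ and $-1$. It commutes with the natural action of $\sigma$. The following
two facts hold for every finite group $W$.
\begin{itemize}
\item[(C1)] Multiplication $\C[V]\otimes\C[V^*]\otimes\C W\to\Hb_c$ is bijective
\cite[Theorem~1.3]{EG}.
\item[(C2)] The ring $\Zb_c$ is an integrally closed domain
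\cite[Theorem~3.3 and Lemma~3.5]{EG}.
\end{itemize}
Put $c^*_s=\det(s)c_s$. The data $(V,W,c)$ and $(V^*,W,c^*)$ give the same
relations. Hence $\ZC_c(V,W)=\ZC_{c^*}(V^*,W)$, with the same action of $\sigma$
and opposite gradings. We refer to this as \emph{duality}.

\subsection{Dunkl operators}\label{sub:dunkl}
Let $R=\C(V)\otimes\C[V^*]\subset\C(T^*V)$. The \emph{order} of an element of
$R\rtimes W$ is its degree with respect to the variables $y\in V$, and its
\emph{symbol} is its part of highest order.

A \emph{parameter} is a family $k=(k_H)$, indexed by \emph{all} the hyperplanes of
$V$, such that $k_H\in\C W_H$, almost all $k_H$ are zero, and
$k_{w(H)}=wk_Hw^{-1}$ for $w\in W$. Its Dunkl operators are
\[
D_y=y-\sum_H\frac{\alpha_H(y)}{\alpha_H}\,k_H\ \in R\rtimes W\qquad(y\in V).
\]
Writing $k_H=a_H+\sum_{s\in W_H\setminus\{1\}}\det(s)c_s\,s$, we see that a
parameter amounts to a function $c$ as above together with scalars
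$a_H=a_{w(H)}$, almost all zero.
\begin{itemize}
\item[(C3)] The assignment $x\mapsto x$, $w\mapsto w$, $y\mapsto D_y$ defines a
$\C^\times$-equivariant embedding of algebras $\Hb_c\hookrightarrow R\rtimes W$.
\end{itemize}
For a reflection group and $a_H=0$, this is~\cite[Proposition~4.5]{EG}. Nothing
changes for other groups $W$: the $D_y$ involve only the subgroup generated by
$\Refl(W)$, and injectivity follows from (C1) by taking symbols. To introduce the
$a_H$, compose with the automorphism
$y\mapsto y-\sum_H a_H\alpha_H(y)/\alpha_H$ of $R\rtimes W$, which fixes $\C(V)$
and $W$ and commutes with $\C^\times$.

Once $k$ is chosen, we identify $\Hb_c$ with its image, and write $g(D)$ for the
image of $g\in\C[V^*]$. The algebra $\C[V]^W$ is central in $R\rtimes W$, hence in
$\Hb_c$. By duality, $\Zb_c$ therefore contains
\[
\Pb=\C[V]^W\otimes\{g(D)\mid g\in\C[V^*]^W\}.
\]
By (C1), $\Hb_c$ is a finite $\Pb$-module. In particular, the morphism
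$\ZC_c\to V/W\times V^*/W$ is finite.

\begin{exam}\label{ex:cyclic}
Let $\dim V=1$ and $|W|=m\ge1$. Take dual bases $x$ of $V^*$ and $y$ of $V$, and
put $e=xy\in R$. A parameter is an arbitrary element $k=\sum_j\kappa_jp_j$ of
$\C W$, where the $p_j=\frac1m\sum_w\det(w)^{-j}w$, for $j\in\Z/m\Z$, are the
primitive idempotents. We have $D_y=x^{-1}(e-k)$, and conjugation by $x$ permutes
the $p_j$ cyclically. So
\[
D_y^m=x^{-m}\prod_{i=0}^{m-1}(e-x^ikx^{-i})=x^{-m}f(e),
\qquad\text{where } f(T)=\prod_j(T-\kappa_j).
\]
Thus $\Pb=\C[x^m,x^{-m}f(e)]$, and every monic polynomial $f$ of degree $m$
occurs.\finl
\end{exam}

\subsection{Main result}
Smoothness is needed only at the very end, so we state the theorem in two parts.

\begin{theo}\label{theo:main}
Let $\XC$ be an irreducible component of $\ZC_c^\sigma$. There exist a subspace
$V'\subset V$, a subgroup of $W$ stabilizing $V'$, with image $W'$ in $\GL(V')$,
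and a conjugation invariant function $c'$ on $\Refl(W')$ with the following
properties.
\begin{itemize}
\item[(a)] The normalization of $\XC$ is $\C^\times$-equivariantly isomorphic to
$\ZC_{c'}(V',W')$.
\item[(b)] If $\ZC_c$ is smooth, then $\XC$ is normal and $W'$ is generated by
reflections.
\end{itemize}
\end{theo}

A root of unity is central in $\GL(V)$, so it normalizes $W$ and preserves $c$.
Theorem~\ref{theo:main} therefore contains the main theorem of~\cite{BM}. It is
proved in Section~\ref{sec:proof}.

\section{Preliminaries on a covering of the Calogero-Moser space}

In this section $k$ is any parameter, and $c$ is the associated function.

\subsection{The covering}\label{sub:cover}
Put
\[
\Ab=\Hb_c\cap R\qquad\text{and}\qquad\Zt=\Spec\Ab .
\]
Since $W$ acts faithfully on $V$, the centralizer of $\C[V]$ in $R\rtimes W$ is
$R$. Hence $\Zb_c=\Ab^W$, that is, $\ZC_c=\Zt/W$. The domain $\Ab$ contains
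$\C[V]$ and is finite over $\Pb$. So we have a morphism $\pi:\Zt\to V$, and
$\Zt\to V\times V^*/W$ is finite.

A \emph{lift} of an irreducible closed subvariety $\XC\subset\ZC_c$ is an
irreducible component $\Xt$ of its preimage in $\Zt$. As for any quotient by a
finite group, the lifts map onto $\XC$ and form one $W$-orbit, and
$\C(\XC)=\C(\Xt)^N$, where $N$ is the stabilizer of $\Xt$ in $W$
\cite[Chapter~V, \S2, no.~2, Theorem~2]{Bou}.

\subsection{Localization}
Let $F$ be a subspace of $V$. The $k_H$ with $H\supset F$ form a parameter for
$(F^\perp,W_F)$. Let $\Hb_F$, $\Ab_F$ and $\Zt_F$ be the objects attached to it.
We view the first two inside $R\rtimes W_F$. Put
\[
\delta_F=\prod_{w\in W_F}\ \prod_{H\not\supset F,\ k_H\ne0}w(\alpha_H)
\qquad\text{and}\qquad U_F=\{v\in V\mid\delta_F(v)\ne0\}.
\]
The polynomial $\delta_F$ is $W_F$-invariant, and it is a product of linear forms
none of which vanishes identically on $F$.

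\begin{lem}\label{lem:local}
We have $\Ab[\delta_F^{-1}]=(\C[T^*F]\otimes\Ab_F)[\delta_F^{-1}]$ as subrings of
$R$. In other words, $\Zt$ and $T^*F\times\Zt_F$ coincide over $U_F$.
\end{lem}

\begin{proof}
Write $\delta=\delta_F$. Let $D^F_y$ be obtained from $D_y$ by keeping only the
hyperplanes $H\supset F$. Note that $D^F_y=y$ for $y\in F$. So $\C[V]$, $W_F$ and
the $D^F_y$ generate the algebra $\Hb'=\C[T^*F]\otimes\Hb_F\subset R\rtimes W_F$,
in which $\delta$ is central. Put
\[
M=\bigcup_{j\ge0}\delta^{-j}\Hb_c\qquad\text{and}\qquad
M'=\bigoplus_{w\in W_F\backslash W}\Hb'[\delta^{-1}]\,w .
\]
Since $\delta D^F_y\in\Hb_c$, the space $M$ is stable under left multiplication by
$\Hb'[\delta^{-1}]$. So $M'\subset M$. By (C1), an element of $M$ is a linear
combination of monomials $D_{y_1}^{i_1}\cdots D_{y_n}^{i_n}w$ with coefficients in
$\C[V][\delta^{-1}]$, where $y_1,\dots,y_n$ is a basis of $V$. Replacing each
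$D_y$ by $D^F_y$ gives an element of $M'$ with the same symbol. By induction on
the order, $M=M'$. Now intersect both sides with $R$.
\end{proof}

Since this identification is an equality inside $R$, it commutes with
$\C^\times$, and with every unitary map that normalizes $W$ and preserves $k$ and
$F$.

\subsection{Two criteria}
The first criterion will be used to compare two rings, and the second to recognize
a reflection group. For a hyperplane $L$ of a vector space $V'$, let $\OC_L$ be
the ring obtained from $\C[V']$ by inverting all the linear forms that do not
vanish identically on $L$. A bar denotes integral closure in $\C(T^*V')$.

\begin{lem}\label{lem:codim}
Let $\dim V'=r\ge1$. Let $B\supset\C[V']$ be a finitely generated algebra with
fraction field $\C(T^*V')$, such that the fibers of $\Spec B\to V'$ have dimension
at most $r$. Then $\overline B=\bigcap_L\overline{\OC_LB}$, where $L$ runs over
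the hyperplanes of $V'$.
\end{lem}

\begin{proof}
A prime divisor of $\Spec\overline B$ has dimension $2r-1$, so its image in $V'$
has dimension at least $r-1$. This image lies in at most one hyperplane. Hence the
local ring of the divisor contains some $\OC_L$, and then it contains
$\overline{\OC_LB}$. As $\overline B$ is the intersection of these local rings, we
get the inclusion $\supset$. The other one is clear.
\end{proof}

\begin{lem}\label{lem:reflection}
If $\ZC_c(V,W)$ is smooth, then $W$ is generated by reflections.
\end{lem}

\begin{proof}
Consider the Verma module $\Hb_c\otimes_{\C[V^*]\rtimes W}\C$, where $V$ acts on
$\C$ by zero and $W$ acts trivially. By (C1), it is isomorphic to $\C[V]$ as a
$\C[V]\rtimes W$-module. So $\Zb_c$ acts on it through
$\mathrm{End}_{\C[V]\rtimes W}(\C[V])=\C[V]^W$. This gives a morphism of algebras
$\Zb_c\to\C[V]^W$ which is the identity on $\C[V]^W$. The infinitesimal lifting
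criterion for smoothness passes to retracts, so $V/W$ is smooth. We conclude by
the Chevalley-Shephard-Todd theorem.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\greybox{{\bf Hypothesis and notation.} {\it In this section $k$ is the parameter
attached to $c$ with all $a_H=0$, so that $\sigma$ acts on $\Zt$. We fix an
irreducible component $\XC$ of $\ZC_c^\sigma$ and a lift $\Xt$ of $\XC$. Let $V'$
be the linear span of $\pi(\Xt)$, and let $r=\dim V'$. The stabilizer $N$ of $\Xt$
in $W$ preserves $V'$; let $W'$ be its image in $\GL(V')$.}}

\subsection{Coordinates on a component}
The preimage of $\ZC_c^\sigma$ in $\Zt$ is $\bigcup_{w\in W}\Zt^{w\sigma}$. Its
irreducible components are the lifts of those of $\ZC_c^\sigma$. In particular,
some $\tau\in W\sigma$ fixes $\Xt$ pointwise. It then fixes $V'$ pointwise. So,
for each subspace $F\subset V'$, the datum $(F^\perp,W_F,c|_{\Refl(W_F)},\tau)$
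again satisfies the Set-up.

\begin{lem}\label{lem:slice}
Let $F$ be a subspace of $V'$. Then $\Xt$ meets $\pi^{-1}(U_F)$, and over $U_F$ it
coincides with $T^*F\times\Xt_F$ for a unique irreducible closed subvariety
$\Xt_F$ of $\Zt_F$. Moreover, $\Xt_F$ is a lift of an irreducible component of
$(\Zt_F/W_F)^\tau$.
\end{lem}

\begin{proof}
No linear factor of $\delta_F$ vanishes identically on $V'$, hence on the
irreducible set $\pi(\Xt)$. This gives the first assertion. We have
\[
\Xt\ \subset\ \bigcup_{w\in W_F}\Zt^{w\tau}\ \subset\ \bigcup_{w\in W}\Zt^{w\sigma},
\]
so $\Xt$ is an irreducible component of the middle term. Both $W_F$ and $\tau$ act
trivially on $T^*F$. By Lemma~\ref{lem:local}, the middle term therefore coincides
over $U_F$ with $T^*F\times\bigcup_{w\in W_F}\Zt_F^{w\tau}$. This gives $\Xt_F$,
and uniqueness follows by taking closures.
\end{proof}

The elements of $\C[T^*V']$ belong to $\Ab[\delta_{V'}^{-1}]$, so they restrict to
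rational functions on $\Xt$.

\begin{prop}\label{prop:coord}
The variety $\Xt_{V'}$ is a point, and restriction gives $\C^\times$-equivariant
identifications
\[
\C(\Xt)=\C(T^*V')\qquad\text{and}\qquad\C(\XC)=\C(T^*V')^{W'}.
\]
The fibers of $\pi:\Xt\to V'$ have dimension at most $r$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:slice} with $F=V'$. Since $\pi(\Xt)\subset V'$, the variety
$\Xt_{V'}$ lies over $0\in V'^\perp$. So $\Xt$ has the dense open subset
$(V'\cap U_{V'})\times V'^*\times\Xt_{V'}$. It follows that the image of $\XC$ in
$V/W$ has dimension $r$, and that
\[
\dim\XC=2r+\dim\Xt_{V'}\ge2r .
\]
Let $r^*$ be the dimension of the image of $\XC$ in $V^*/W$. By duality,
$\dim\XC\ge2r^*$. But $\dim\XC\le r+r^*$, because $\XC\to V/W\times V^*/W$ is
finite. Hence $r=r^*$ and $\Xt_{V'}$ is a point.

This gives the first identification, and the second follows
from~\S\ref{sub:cover}. Finally, each fiber of $\Xt\to V'$ is finite over the
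image of $\XC$ in $V^*/W$.
\end{proof}

\subsection{Rank one}
The next result is the key step. It says that in rank one the component behaves
like Example~\ref{ex:cyclic}.

\begin{prop}\label{prop:rankone}
Assume that $r=1$. Take dual bases $x$ of $V'^*$ and $y$ of $V'$, and put $e=xy$
and $m=|W'|$. There is a unique monic polynomial $f$ of degree $m$ such that
\[
g(D)|_{\XC}\in\C[x^{-m}f(e)]\qquad\text{for all }g\in\C[V^*]^W.
\]
The rings $\C[\Xt]$ and $\C[x,x^{-m}f(e)]$ have the same integral closure in
$\C(x,y)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:coord}, $\C(\XC)=\C(x^m,e)$. So the degrees of the
nonzero homogeneous elements of $\C(\XC)$ form the group $m\Z$. Moreover,
$\C[V]^W$ restricts into $\C[V']^{W'}=\C[x^m]$.

Now apply these two statements to the dual datum, for which $r$ is also $1$, since
$\dim\XC=2$. By the first statement, the integer $m$ is the same. By the second,
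there is a nonzero $u\in\C(\XC)$, homogeneous of degree $-m$, such that
$g(D)|_\XC\in\C[u]$ for all $g\in\C[V^*]^W$. By homogeneity, $u=x^{-m}f(e)$ for
some rational function $f$.

Choose a homogeneous polynomial $g\in\C[V^*]^W$, of degree $d>0$, which does not
vanish at the point $x\in V^*$. By Lemma~\ref{lem:local}, $g(D)$ is a polynomial
in $y$ with coefficients in $(\C[x]\otimes\Ab_{V'})[\delta_{V'}^{-1}]$. Its symbol
is $g$, so this polynomial has degree $d$, and its leading coefficient is the
nonzero constant $g(x)$. Since $\Xt_{V'}$ is a point, the other coefficients
restrict to elements of $\C[x^{\pm1}]$ on $\Xt$. So $g(D)|_\XC$ lies in
$\C[x^{\pm1}][y]$ and has degree exactly $d$ in $y$.

On the other hand, $g(D)|_\XC$ is an element of $\C[u]$ which is homogeneous of
degree $-d$. It is therefore a nonzero multiple of $u^{d/m}=x^{-d}f(e)^{d/m}$.
Hence $f^{d/m}$ is a polynomial of degree $d$, determined up to a scalar. So $f$
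is a polynomial of degree $m$, and it is unique once $u$ is rescaled to make it
monic.

Finally, $\C[\Xt]$ is integral over the image of $\C[V]\cdot\Pb$, and this image
lies between $\C[x,u^{d/m}]$ and $\C[x,u]$.
\end{proof}

\subsection{Construction of $c'$}
If $r=0$, then $\XC$ is a point and Theorem~\ref{theo:main} holds with $V'=0$. We
assume from now on that $r\ge1$.

Let $L$ be a hyperplane of $V'$. Let $y_L$ span the line $V'\cap L^\perp$, and let
$x_L\in V'^*$ vanish on $L$ and take the value $1$ at $y_L$. Put $e_L=x_Ly_L$ and
$m_L=|W'_L|$.

Consider the variety $\Xt_L$ of Lemma~\ref{lem:slice}. As $\Xt$ and
$T^*L\times\Xt_L$ coincide over $U_L$, the image of $\Xt_L$ in $L^\perp$ spans
$\C y_L$, and the stabilizer of $\Xt_L$ in $W_L$ is $N\cap W_L$. This group acts
on $\C y_L$ through $W'_L$. So Proposition~\ref{prop:rankone} applies to $\Xt_L$,
and gives a monic polynomial $f_L$ of degree $m_L$. Here the coordinates $x_L,y_L$
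on $\Xt_L$ pull back to the functions of the same name on $\Xt$, because they are
restrictions of the same elements of $R$.

\medskip

\noindent{\bf Fact 1.} {\it We have $f_{w(L)}=f_L$ for all $w\in W'$.}

\smallskip

Indeed, an element of $N$ above $w$ carries $L^\perp$, $W_L$, its parameter,
$\Xt_L$ and $e_L$ to the corresponding objects for $w(L)$. These objects determine
$f_L$, by the uniqueness in Proposition~\ref{prop:rankone}.

\medskip

\noindent{\bf Fact 2.} {\it For almost all $L$, we have $m_L=1$ and $f_L(T)=T$.}

\smallskip

Indeed, an element of $W\setminus W_{V'}$ fixes at most one hyperplane of $V'$
pointwise. So $W_L=W_{V'}$ for almost all $L$. For such an $L$ we have $m_L=1$,
and every $H\supset L$ with $k_H\ne0$ contains $V'$. The $W_L$-invariant vector
$y_L$ is then equal to its own Dunkl operator in $\Hb_L$. Hence $x_L^{-1}e_L=y_L$
lies in $\C[x_L^{-1}f_L(e_L)]$, which forces $f_L(T)=T$.

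\medskip

Write $f_L(T)=\prod_{j\in\Z/m_L\Z}(T-\kappa_{L,j})$. By Fact~1, we may number the
roots in the same way along each $W'$-orbit of hyperplanes. Put
\[
k'_L=\sum_j\kappa_{L,j}\,p_{L,j}\in\C W'_L,
\]
where the $p_{L,j}$ are the idempotents of Example~\ref{ex:cyclic} for the group
$W'_L$ acting on $\C y_L$. By Fact~2, $k'$ is a parameter for $(V',W')$. It may be
nonzero on hyperplanes which are not reflecting, and this is why we allowed the
scalars $a_H$ in~\S\ref{sub:dunkl}. Let $c'$ be the associated function on
$\Refl(W')$, and let $\Ab'\subset\C(T^*V')$ be the algebra of~\S\ref{sub:cover}
for $(V',W',k')$.

\subsection{End of the proof}
We compare the subrings $\C[\Xt]$ and $\Ab'$ of $\C(T^*V')$. Both satisfy the
hypotheses of Lemma~\ref{lem:codim}. For $\C[\Xt]$, this is
Proposition~\ref{prop:coord}. For $\Ab'$, the fraction field is given by
Lemma~\ref{lem:local} with $F=V'$, and $\Spec\Ab'$ is finite over
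$V'\times V'^*/W'$.

Let $L$ be a hyperplane of $V'$. Lemmas~\ref{lem:slice} and~\ref{lem:local} give
respectively
\[
\OC_L\cdot\C[\Xt]=\OC_L\cdot\C[T^*L]\cdot\C[\Xt_L]
\qquad\text{and}\qquad
\OC_L\cdot\Ab'=\OC_L\cdot\C[T^*L]\cdot\Ab'_L .
\]
By Proposition~\ref{prop:rankone} and Example~\ref{ex:cyclic} respectively,
$\C[\Xt_L]$ and $\Ab'_L$ both have the same integral closure as
$\C[x_L,\,x_L^{-m_L}f_L(e_L)]$. So $\OC_L\cdot\C[\Xt]$ and $\OC_L\cdot\Ab'$ have
the same integral closure. Lemma~\ref{lem:codim} now shows that
\[
\overline{\C[\Xt]}=\overline{\Ab'} .
\]
Intersect both sides with the field $\C(T^*V')^{W'}$, which is the fraction field
of both $\C[\XC]$ and $\Zb_{c'}=\Ab'^{W'}$. On the left we get the integral
closure of $\C[\XC]$. On the right we get that of $\Zb_{c'}$, which is $\Zb_{c'}$
by (C2). On both rings, the action of $\C^\times$ is the restriction of its action
on $\C(T^*V')$. This proves (a).

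Assume now that $\ZC_c$ is smooth. The fixed locus of an automorphism of finite
order is then smooth, so $\XC$ is smooth, and in particular normal. By (a),
$\ZC_{c'}(V',W')$ is smooth, so $W'$ is generated by reflections by
Lemma~\ref{lem:reflection}. This proves (b), and completes the proof of
Theorem~\ref{theo:main}.\qed

\begin{rema}\label{rem:roots}
The roots $\kappa_{L,j}$ are values at $c$ of linear forms, taken from a finite
list which depends only on $(V,W)$. To see this, let $F$ be $L$ or $V'$, let
$(x_i)$, $(y_i)$ be dual bases for $F^\perp$, and consider the Euler element
\[
\eu_F=\sum_ix_iy_i=\sum_ix_iD^F_{y_i}+z_F,
\qquad\text{where }z_F=\sum_{s\in\Refl(W_F)}\det(s)c_s\,s .
\]
It is central in $\Hb_F$. If $\mathfrak m$ is the ideal of a $\C^\times$-fixed
point of $\Zt_F/W_F$, then the $D^F_{y_i}$ kill the lowest degree part of
$\Hb_F/\mathfrak m\Hb_F$. So the value of $\eu_F$ at this point is
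$\omega_\chi(z_F)=\chi(z_F)/\chi(1)$ for some irreducible character $\chi$ of
$W_F$. This applies to the image of the point $\Xt_{V'}$. It also applies to the
images of the $\C^\times$-fixed points of the normalization of $\Xt_L$, at which
$e_L$ takes each of the values $\kappa_{L,j}$ by Proposition~\ref{prop:rankone}.
Since $e_L=\eu_L-\eu_{V'}$, we get
\[
\kappa_{L,j}=\omega_\chi(z_L)-\omega_\psi(z_{V'})
\]
for some irreducible characters $\chi$ of $W_L$ and $\psi$ of $W_{V'}$.

For $W=G_4$ and $L=0$, the numbers $\omega_\chi(z_L)$ are $0$, $12k_j$ and $-6k_j$
($j=0,1,2$) in the notation of~\cite{BM}. These are the roots which appear in the
two equations obtained there by computer.\finl
\end{rema}

\end{document}
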